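\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{What Can Bifurcate in an Absolutely Irreducible Representation When No Steady State Does?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture attributed to Ize says that a generic loss of stability through an absolutely irreducible representation creates a branch of steady states. Lauterbach and Matthews showed that the proposed proof, by odd dimensional fixed point spaces, breaks down. They left the bifurcation question open.

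We show that steady states may be absent, and that an arbitrary flow without rest points can take their place. Let $Y$ be a nowhere vanishing vector field on a closed connected manifold $M$, with any finite symmetry group. We construct an absolutely irreducible representation of a finite group and an open set of equivariant bifurcation problems in which no steady state bifurcates. Just after the loss of stability, almost every small solution converges to a single group orbit of attracting copies of $M$, and the flow on these is as close to that of $Y$ as we wish. In particular a stable equilibrium can give way directly, and robustly, to uniformly hyperbolic chaos. We also give explicit cubic counterexamples to the bifurcation conjecture in every dimension $4k\ge 8$. No computer calculations are used.
\end{abstract}

\section{Introduction}

Consider a differential equation $\dot x=F(x,\lambda)$ which commutes with a compact Lie group $G$, and a fully symmetric steady state which loses its stability through an eigenvalue zero. Generically $G$ acts absolutely irreducibly on the kernel $V$ of the linearisation. This means that the only linear maps commuting with $G$ are real multiples of the identity. After reduction to a centre manifold we have an equation on $V$ with
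\[
D_xF(0,\lambda)=\sigma(\lambda)\,\mathrm{id},\qquad \sigma(0)=0,\qquad\sigma'(0)>0 .
\]
The basic question of equivariant bifurcation theory \cite{GSS,ChL,Fd07} is what replaces the trivial solution for $\lambda>0$. The standard answer is the following form of the Equivariant Branching Lemma.

\begin{thm}[see \cite{ChL}]\label{thm:ebl}
If $G$ has a subgroup whose fixed point space in $V$ has odd dimension, then nontrivial steady states bifurcate within this space.
\end{thm}

Field \cite{Fd96} attributes to Ize the claim that such a subgroup always exists, so that steady states always bifurcate generically. Following Lauterbach \cite{L15}, we call the first statement the algebraic Ize conjecture and the second one the Ize conjecture. Lauterbach and Matthews \cite{LM} disproved the algebraic conjecture in $\R^4$. They asked whether steady states nevertheless always bifurcate, and proved that generically they do in two of their three series. The third series, and further examples in $\R^4$ and $\R^8$, were treated by Lauterbach \cite{L15} and by Lauterbach and Schwenker \cite{LS}, each time with the same outcome. The general question is stated as open in \cite{LS}. Ruan \cite{Ruan} proved the algebraic conjecture for solvable groups in dimension six, and Ghanem \cite{Gh} has recently drawn global conclusions from the parity condition.

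It is well known that more than steady states can bifurcate. Examples are the heteroclinic cycles of Guckenheimer and Holmes \cite{GH} and the ``instant chaos'' of Guckenheimer and Worfolk \cite{GW}; see \cite{Fd07} for a survey. In these examples the dynamics is organised around branches of steady states.

In this paper we show that absolute irreducibility does not force steady states, and that it places no restriction on the robust dynamics which is observed instead. Our main result, Theorem~\ref{thm:main}, realises any flow on a closed connected manifold, up to a small $C^r$ error, as the limit of almost all solutions in an open set of bifurcation problems. If the prescribed flow has no rest points, then no steady state bifurcates at all, stable or unstable. The starting point is Theorem~\ref{thm:dim}, which disproves the Ize conjecture in all dimensions $8,12,16,\dots$.

Several ingredients have well known models. Prescribed dynamics has been realised on attracting invariant manifolds by Smale \cite{Sm} for competing species, and by Pol\'a\v cik \cite{Po} and Vakulenko \cite{Va} for parabolic and other dissipative systems. The new difficulties here are that the linear part is scalar, that only cubic terms matter in an open set of problems, and that equilibria must be excluded everywhere near the origin. The map $P^0$ below is a cubic, cyclic variant of the shell model of Desnyansky and Novikov \cite{DN}. The selection of amplitudes uses the quadratic form of Motzkin and Straus \cite{MS} in Bomze's regularised version \cite{Bo}. Groups of wreath product type are familiar in bifurcation theory from \cite{DGS}.

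Section~\ref{sec:not} fixes the notation. The groups are described in Section~\ref{sec:groups}, and the bifurcation results are stated in Section~\ref{sec:flows}. Section~\ref{sec:slow} explains the slow-fast structure of our vector fields. The proofs are in Section~\ref{sec:proofs}, followed by some remarks in Section~\ref{sec:rem}.

\section{Bifurcation problems and notation}\label{sec:not}

Let a finite group $G\subset\mathbf O(V)$ act absolutely irreducibly on a Euclidean space $V$. All our groups contain $-\mathrm{id}$. A \emph{bifurcation problem} is a smooth equivariant map $F:V\times\R\to V$ with $\sigma(0)=0$ and $\sigma'(0)>0$. It is odd in $x$, so
\begin{equation}\label{eq:taylor}
F(x,\lambda)=\sigma(\lambda)x+F_3(x)+O(|\lambda||x|^3+|x|^5)
\end{equation}
with a homogeneous cubic equivariant map $F_3$. By an \emph{open set of problems} we mean the set of all $F$ for which $F_3$ lies in a given nonempty open subset of the space of cubic equivariants. The higher order terms are arbitrary. Such a set is open in the $C^3$ topology and in every finer one, so it meets every generic set of problems.

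We call $x\ne0$ an \emph{eigenvector} of a cubic map $Q$ if $Q(x)\in\R x$. Having no eigenvector is an open condition on $Q$. We write $\pr$ for the orthogonal projection onto the tangent space of a sphere, and $\T=\R/2\pi\Z$.

\section{Series of Groups}\label{sec:groups}

\subsection{A metabelian series}

Let $m$ be a prime. Put $q=40$ if $m=2$, and $q=2(3^m-1)$ if $m$ is odd. In both cases $q$ divides $9^m-1$. Let $\zeta=e^{2\pi i/q}$, and let $W(m)\cong\R^{4m}$ be the space of complex sequences $(z_j)_{j\in\Z}$ with
\[
z_{j+2m}=-z_j .
\]
We define $G(m)$ to be the group generated by
\[
(\alpha z)_j=\zeta^{(-3)^j}z_j,\qquad (\tau z)_j=\bar z_j,\qquad (tz)_j=z_{j+1},
\]
where the exponent $(-3)^j$ is read modulo $q$.

\begin{thm}\label{thm:small}
\begin{enumerate}
\item The subgroup $\langle\alpha\rangle$ is normal in $G(m)$ and contains $-\mathrm{id}$. The quotient is $\Z_2\times\Z_{2m}$, with generators $\tau$ and $t$.
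\item $G(m)$ acts absolutely irreducibly on $W(m)$. The same holds for the wreath product $G(m)\wr\Z_l$ on $W(m)^l$.
\end{enumerate}
\end{thm}

The first two groups have order $320$ and $624$, and act on $\R^8$ and $\R^{12}$.

\subsection{Induced groups}

Let $\Sigma$ be a finite group and $n\ge4$. We form the free product
\[
\Gamma=G(2)*\Sigma*\langle\gamma_1\rangle*\dots*\langle\gamma_n\rangle ,
\]
with $\gamma_i$ of infinite order. Its \emph{letters} are the elements of $G(2)$ and $\Sigma$ and the $\gamma_i^{\pm1}$.

Let $B$ be the group of units of $\Z_{143}=\Z_{11}\times\Z_{13}$ generated by $-1$ and $122=(1,5)$. Then $B\cong\Z_2\times\Z_4$, and every element of $B$ is $\pm1$ modulo $11$. We let $\Gamma$ act on $\Z_{143}$ by affine maps as follows. The elements $\tau$ and $t$ multiply by $-1$ and $122$, the elements $\gamma_1$ and $\gamma_2$ add $1$, and $\alpha$, $\Sigma$ and the other $\gamma_i$ act trivially.

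A free product of residually finite groups is residually finite \cite{Gr}. So we can choose a finite quotient $H$ of $\Gamma$ through which this action factors, and in which no nontrivial product of at most $16$ letters becomes trivial. We regard $G(2)$ and $\Sigma$ as subgroups of $H$. Put
\[
X=H/G(2),\qquad V=\operatorname{Ind}_{G(2)}^{H}W(2)=\bigoplus_{a\in X}V_a .
\]
Let $o\in X$ be the trivial coset, so that $V_o=W(2)$. We call the mutually orthogonal spaces $V_a$ \emph{blocks}. Let $G(\Sigma,n)\subset\mathbf O(V)$ be the finite group generated by $H$ and the sign changes of the individual blocks.

We write $\pi(ho)=h\cdot0$ for the resulting equivariant map $\pi:X\to\Z_{143}$. Finally let
\[
J_*=\{s\gamma_io\mid s\in\Sigma,\ 1\le i\le n\}\subset X .
\]
The sets $hJ_*$, $h\in H$, are called \emph{cells}. Two distinct points are \emph{adjacent} if they lie in a common cell, and a \emph{clique} is a set of pairwise adjacent points.

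\begin{thm}\label{thm:big}
\begin{enumerate}
\item $G(\Sigma,n)$ acts absolutely irreducibly on $V$.
\item The points $s\gamma_io$ are distinct. If $h\in H$ maps two distinct points of $J_*$ into $J_*$, then $h\in\Sigma$.
\item Three or four distinct points which are cyclically adjacent lie in one cell. The maximal cliques are exactly the cells.
\end{enumerate}
\end{thm}

By part 2, $\Sigma$ is a subgroup of $G(\Sigma,n)$, and $H$ acts freely on ordered pairs of adjacent points. Moreover, data attached $\Sigma$-equivariantly to the pairs in $J_*$ extend uniquely and $H$-equivariantly to all adjacent pairs.

\section{Flows}\label{sec:flows}

On $W(m)$ we consider the cubic maps
\begin{equation}\label{eq:P}
P^0_j(z)=\bar z_{j-1}^{\,3}-\bar z_j^{\,2}\bar z_{j+1},\qquad
P^1_j(z)=\begin{cases}z_{j+1}\bar z_{j+2}z_{j+3},&m=2,\\ \bar z_jz_{j+m}z_{j+m+1},&m\text{ odd.}\end{cases}
\end{equation}

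\begin{thm}\label{thm:dim}
\begin{enumerate}
\item The map $P=P^0+\kappa P^1$ is $G(m)$-equivariant. For all small real $\kappa\ne0$ it has no eigenvector.
\item For every $k\ge2$ there is a finite solvable group acting absolutely irreducibly on $\R^{4k}$, and an open set of problems which have no nontrivial steady states near $(0,0)$.
\end{enumerate}
\end{thm}

Thus the Ize conjecture fails in all these dimensions. By Theorem~\ref{thm:ebl}, these groups have only even dimensional fixed point spaces. Our main result describes what can happen instead of steady state bifurcation.

\begin{thm}\label{thm:main}
Let a finite group $\Sigma$ act smoothly on a closed connected manifold $M$. Let $Y$ be a smooth $\Sigma$-equivariant vector field on $M$, and let $r\ge1$ and $\delta>0$. Then there are a group $G=G(\Sigma,n)$, a constant $T>0$ and an open set of $G$-equivariant problems with the following property. For each $F$ in this set there are a ball $U$ around $0\in V$ and $\lambda_0>0$ such that:
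\begin{enumerate}
\item For $-\lambda_0<\lambda\le0$ every solution starting in $U$ tends to $0$.
\item For $0<\lambda<\lambda_0$ there is a $\Sigma$-equivariant $C^{r+1}$ embedding $\iota_\lambda$ of $M$ into the ball $|x|\le2\sqrt{\sigma(\lambda)}$. Its image $M_\lambda$ is invariant and asymptotically stable, and
\[
\Bigl\|\frac{T}{\sigma(\lambda)}\,\iota_\lambda^*F(\cdot,\lambda)-Y\Bigr\|_{C^r}<\delta .
\]
\item For $0<\lambda<\lambda_0$ the solution through Lebesgue almost every point of $U$ converges to one of the manifolds $gM_\lambda$, $g\in G$.
\item If $Y$ has no zeros, then $0$ is the only steady state in $U$ for all $|\lambda|<\lambda_0$.
\end{enumerate}
\end{thm}

For example, let $Y$ generate the geodesic flow of a closed hyperbolic surface. All $C^1$-close flows are transitive Anosov flows \cite{An}. By part 3, an asymptotically stable periodic orbit in $U$ would lie in some $gM_\lambda$, where all periodic orbits are saddles. So we obtain:

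\begin{cor}
There is an open set of absolutely irreducible bifurcation problems in which neither steady states nor asymptotically stable periodic orbits bifurcate, and in which, for every small $\lambda>0$, almost all small solutions converge to attractors carrying a transitive Anosov flow.
\end{cor}

The mechanism is as follows. A strong competition between the blocks decides which of them are active. The stable choices are the cells. For every other choice, at least one active block keeps moving, either under its own copy of $P$ or under a rotation driven by the other blocks. On a cell these motions cancel. There each active block settles on a circle, and the circles form a network of phase oscillators whose couplings are free and can be chosen to imitate $Y$.

\section{Slow-fast structure}\label{sec:slow}

From now on $\Sigma,M,Y,r,\delta$ are fixed. Let $N$ be a compact manifold with a smooth action of a finite group $K\supset\Sigma$. If $N$ has a boundary, we only consider flows which enter $N$ transversally there.

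\begin{dfn}\label{dfn:rep}
A smooth $K$-equivariant vector field $Z$ on $N$ \emph{reproduces $Y$} if there are $T>0$, $\ell\ge r$ and a $C^\ell$ neighbourhood of $Z$ with the following property. For every $K$-equivariant $C^\ell$ field $Z'$ in this neighbourhood there is a $\Sigma$-equivariant $C^{r+1}$ embedding $\iota:M\to N$ such that $\iota(M)$ is invariant and asymptotically stable, $\|T\iota^*Z'-Y\|_{C^r}<\delta$, and almost every forward orbit converges to $k\iota(M)$ for some $k\in K$.
\end{dfn}

This property is open, and it is preserved by multiplication with a positive constant. The field $Y$ on $M$, with $K=\Sigma$, reproduces $Y$.

We use some standard facts on the chain recurrent set \cite{Co}. It contains all $\omega$-limit sets and depends upper semicontinuously on the field. It is mapped into the chain recurrent set of any factor, and it does not change if the flow is restricted to a compact invariant set containing it. It lies in the union of any attractor and its dual repeller. If a continuous function takes finitely many values on a compact invariant set and is strictly monotone along all other orbits, then that set contains the chain recurrent set. Also, an attractor within an attractor is an attractor.

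We call a smooth field $Z_0$ \emph{admissible} if its chain recurrent set is a disjoint union of finitely many closed connected submanifolds $N_i$, its \emph{components}, such that for each $i$:
\begin{itemize}
\item the flow on $N_i$ preserves some Riemannian metric;
\item there is an invariant splitting $TN|_{N_i}=TN_i\oplus E^s\oplus E^u$, with $E^s$ exponentially contracted and $E^u$ exponentially expanded;
\item $Z_0$ vanishes either everywhere or nowhere on $N_i$.
\end{itemize}
A component is \emph{attracting} if $E^u=0$, and \emph{resting} if $Z_0$ vanishes on it. On a resting component, the \emph{reduced field} of a second vector field $Z_1$ is its projection to $TN_i$ along $E^s\oplus E^u$.

The components are normally hyperbolic of every order, so the following persistence theorem applies to them.

\begin{thm}[Fenichel \cite{Fe71,Fe77,Fe79}; Hirsch, Pugh, Shub \cite{HPS}]\label{thm:fen}
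Let $N_i$ be a component of an admissible field $Z_0$, and let $\ell\ge1$. There are $\ell'$ and a small tubular neighbourhood $U_i$ of $N_i$ such that the following holds for all $Z$ which are $C^{\ell'}$-close to $Z_0$.
\begin{enumerate}
\item The maximal invariant set in $U_i$ is the image $N_i(Z)$ of a normal graph $j_Z:N_i\to N$. The map $j_Z$ is of class $C^{\ell+1}$ and depends continuously on $Z$ in the $C^{\ell+1}$ topology.
\item The forward orbits which stay in $U_i$ lie in a $C^1$ submanifold whose codimension is the rank of $E^u$.
\item If $N_i$ is attracting, then $N_i(Z)$ is asymptotically stable. There is a $C^1$ submersion from a neighbourhood of $N_i(Z)$ onto $N_i(Z)$ such that the orbit of each point is asymptotic to the orbit of its image.
\item If $N_i$ is resting and $Z=Z_0+\varepsilon Z_1$ with $Z_1$ smooth, then $\varepsilon^{-1}j_Z^*Z$ tends to the reduced field of $Z_1$ in $C^\ell$ as $\varepsilon\to0$.
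\end{enumerate}
\end{thm}

We will use the following consequence four times.

\begin{lem}\label{lem:red}
Let $Z_0,Z_1$ be smooth and $K$-equivariant, with $Z_0$ admissible.
\begin{enumerate}
\item Fix a neighbourhood of the union of those resting components on which the reduced field has a zero. For small $\varepsilon>0$, the field $Z_0+\varepsilon Z_1$ has no zeros outside this neighbourhood.
\item Suppose that $K$ permutes the attracting components transitively. Suppose that one of them, $N_1$, is resting and invariant under a subgroup $K_1\supset\Sigma$, and that the reduced field on $N_1$ reproduces $Y$ with respect to $K_1$. Then $Z_0+\varepsilon Z_1$ reproduces $Y$ for all small $\varepsilon>0$.
\end{enumerate}
\end{lem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:small}}

We first show that the $4m$ residues $\pm(-3)^j$, $0\le j<2m$, are distinct modulo $q$. The two signs are distinguished modulo $4$. For $m=2$ the powers of $-3$ are $1,37,9,13$. For odd $m$ we have $(-3)^m\equiv-1$ modulo the odd number $(3^m-1)/2\ge13$. This number does not divide $8$, so $-3$ has order $2m$ modulo it.

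The generators satisfy
\[
t\alpha t^{-1}=\alpha^{-3},\qquad\tau\alpha\tau=\alpha^{-1},\qquad t\tau=\tau t,\qquad\tau^2=1,\qquad t^{2m}=-\mathrm{id}=\alpha^{q/2}.
\]
Together with the first paragraph this gives part 1.

The eigenvalues of $\alpha$ on the complexification of $W(m)$ are distinct. Hence a real linear map commuting with $\alpha$ multiplies each $z_j$ by a complex number. These numbers are real if the map commutes with $\tau$, and equal if it commutes with $t$. A map commuting with the wreath product preserves each summand of $W(m)^l$, because it commutes with their sign changes. It is therefore scalar on each summand, and the scalars agree by transitivity. \qed

\subsection{Proof of Theorem \ref{thm:big}}

Part 1 follows from the argument just given for the wreath product.

Consider the bipartite graph with vertex set $H/\Sigma\sqcup X$ which has, for each $h\in H$ and $1\le i\le n$, an edge from $h\Sigma$ to $h\gamma_io$. The neighbours of $h\Sigma$ form the cell $hJ_*$. A cycle of length $2k$ gives a relation
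\[
(s_1\gamma_{i_1}g_1\gamma_{j_1}^{-1})\cdots(s_k\gamma_{i_k}g_k\gamma_{j_k}^{-1})=1,\qquad s_l\in\Sigma,\ g_l\in G(2),
\]
in $H$. Since consecutive edges differ, we have $(g_l,j_l)\ne(1,i_l)$ and $(s_{l+1},i_{l+1})\ne(1,j_l)$. By the normal form theorem for free products the left hand side is nontrivial in $\Gamma$. By the choice of $H$, the graph therefore has no cycles of length $2$, $4$, $6$ or $8$.

The absence of cycles of length $2$ and $4$ is part 2. In particular two adjacent points lie in exactly one cell.

Three or four distinct, cyclically adjacent points give a closed walk of length at most $8$. Its edges form a tree, and it visits each of the points once. If the cells before and after one of the points were different, that point would separate them in the tree, and the walk could not close up. So only one cell occurs. It follows that a clique with at least two points lies in the unique cell through any two of them. This proves part 3. \qed

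\subsection{Proof of Theorem \ref{thm:dim}}

\begin{lem}\label{lem:noeq}
If $F_3$ has no eigenvector, then $F$ has no nontrivial steady states near $(0,0)$.
\end{lem}
\begin{proof}
By compactness and homogeneity, the component of $F_3(x)$ orthogonal to $x$ has length at least $c|x|^3$ with $c>0$. Near $(0,0)$ this exceeds the remainder in \eqref{eq:taylor}.
\end{proof}

The maps \eqref{eq:P} commute with $t$ and $\tau$. They commute with $\alpha$ because each monomial in the $j$-th component has weight $(-3)^j$ modulo $q$. Indeed, after division by $(-3)^j$ the weights are $1$ and $1$ for $P^0$. For $P^1$ the weight is $-39$ if $m=2$, and $2\cdot3^m-1$ if $m$ is odd.

Put $u_j=z_j^3z_{j+1}$ and $v(z)=\sum_{j=0}^{2m-1}\bar z_jP_j^1(z)$. The sequence $u_j$ has period $2m$, and
\begin{equation}\label{eq:tel}
\bar z_jP^0_j(z)=\bar u_{j-1}-\bar u_j,\qquad\text{so}\qquad\sum_{j=0}^{2m-1}\bar z_jP_j^0(z)=0 .
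\end{equation}
Suppose that $P(z)=\mu z$ with $|z|=1$, $\mu\in\R$ and $\kappa\ne0$. Then $\kappa v(z)=\mu$, so $\Im v(z)=0$ and $\mu=O(\kappa)$. If this happened for arbitrarily small $\kappa$, a limit point would be a nontrivial zero of $P^0$ with $\Im v=0$. We show that there is no such point.

Let $P^0(z)=0$ with $z\ne0$. If $z_j=0$ then $z_{j-1}=0$, so no coordinate vanishes. By \eqref{eq:tel} all $u_j$ are equal, say to $\eta^4$. The numbers $y_j=z_j/\eta$ satisfy $y_{j+1}=y_j^{-3}$. With $y=y_0$, the condition $y_{2m}=-y_0$ gives
\[
y_j=y^{(-3)^j}\quad(j\ge0),\qquad y^{9^m-1}=-1 .
\]
In particular $|y|=1$. Substituting into $v$, we find
\[
v(z)=|\eta|^4\sum_{j=0}^{2m-1}w^{(-3)^j},
\]
where $w=y^{-q}$ if $m=2$ and $w=y^q$ if $m$ is odd. Put $d=1$ in the first case and $d=(3^m+1)/4$ in the second. Then $d$ is odd and $w^{2d}=-1$. Hence $w=\pm i\omega$ with $\omega^d=1$. As $-3\equiv1\pmod4$, we get
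\[
\Im v(z)=\pm|\eta|^4\sum_{j=0}^{2m-1}\Re\omega^{(-3)^j}.
\]

For $m=2$ the sum equals $4$. For odd $m$ we have $(-3)^m\equiv1\pmod d$, so the sum equals
\[
\sum_{j=0}^{m-1}\bigl(\omega^{(-3)^j}+\omega^{-(-3)^j}\bigr),
\]
a sum of $2m$ roots of unity whose orders divide $d$. By a theorem of Lam and Leung \cite{LL}, the number of terms in a vanishing sum of $d$-th roots of unity is a sum of prime divisors of $d$, repetitions allowed. A prime divisor $p$ of $d$ is odd, and $-3$ has order exactly $m$ modulo $p$. So $p\equiv1\pmod{2m}$ and $p>2m$. The sum is therefore nonzero, which proves part 1.

For part 2 write $k=ml$ with $m$ prime, and apply $P$ in each summand of $W(m)^l$. The resulting map commutes with $G(m)\wr\Z_l$. It has no eigenvector, since a nonzero component of an eigenvector would be an eigenvector of $P$. Now apply Lemma~\ref{lem:noeq} to all nearby cubic maps. \qed

\subsection{Proof of Lemma \ref{lem:red}}

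For small $\varepsilon$, every zero of $Z=Z_0+\varepsilon Z_1$ is close to a resting component $N_i$. It lies in $N_i(Z)$ by Theorem~\ref{thm:fen}(1). By Theorem~\ref{thm:fen}(4) this is impossible if the reduced field on $N_i$ has no zero. This proves part 1.

For part 2, take $\ell$ and $T$ from Definition~\ref{dfn:rep} for the reduced field on $N_1$. Choose disjoint tubular neighbourhoods $U_i$ by means of a $K$-invariant metric. Fix a small $\varepsilon>0$, and let $Z$ be $K$-equivariant and sufficiently $C^{\ell'}$-close to $Z_0+\varepsilon Z_1$.

The manifold $N_1(Z)$ is a maximal invariant set, so $j_Z$ is $K_1$-equivariant. By Theorem~\ref{thm:fen}(1) and (4), $\varepsilon^{-1}j_Z^*Z$ is $C^\ell$-close to the reduced field. It thus has an embedding $\iota_1:M\to N_1$ as in the definition. Put $\iota=j_Z\circ\iota_1$. Then $\iota(M)$ is an attractor within the attractor $N_1(Z)$, and the $C^r$ estimate holds with the constant $T/\varepsilon$.

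Every $\omega$-limit set of $Z$ is connected and chain recurrent. By upper semicontinuity, every forward orbit eventually stays in one $U_i$. By Theorem~\ref{thm:fen}(2), the points for which $N_i$ is not attracting form a null set. Up to the action of $K$, all other orbits converge to $N_1(Z)$. The points of $N_1(Z)$ which do not converge to a $K_1$-translate of $\iota(M)$ form a null set in $N_1(Z)$. Its preimage under the submersion of Theorem~\ref{thm:fen}(3) is null in $N$, and so are its further preimages under the flow at integer times. \qed

\subsection{Networks of phase oscillators}

Let $\mathcal T$ be the span of the functions $1,\cos2\theta,\sin2\theta$. On a torus $\T^{\Sigma\times\{1,\dots,n\}}$ we always use the group $K$ generated by the half turns $\theta_a\mapsto\theta_a+\pi$ of single coordinates and by $\Sigma$, acting by $(s'\theta)_{s,i}=\theta_{s'^{-1}s,i}$.

\begin{lem}\label{lem:net}
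For some $n\ge4$ there is a vector field
\begin{equation}\label{eq:net}
\dot\theta_a=\sum_{b\ne a}f_{ab}(\theta_a,\theta_b),\qquad f_{ab}\in\mathcal T\otimes\mathcal T,\qquad f_{sa,sb}=f_{ab}\quad(s\in\Sigma),
\end{equation}
on $\T^{\Sigma\times\{1,\dots,n\}}$ which reproduces $Y$, and which has no zeros if $Y$ has none.
\end{lem}

\begin{proof}
\emph{Step 1: a smooth field on a torus.} Choose an embedding $e:M\to(0,1)^d$ with $d>\dim M$. The map $x\mapsto(e(s^{-1}x))_{s\in\Sigma}$ embeds $M$ equivariantly into $\T^{\Sigma\times\{1,\dots,d\}}$. The set $\widehat M=KM$ is a disjoint union of copies of $M$. Let $D$ be the complement of a thin open metric tube around $\widehat M$.

Solve $\Delta h=-1$ in $D$ with $h=0$ on $\partial D$. The solution is $K$-invariant, and by Hopf's boundary lemma $-\nabla h$ points into the tube along $\partial D$. Invariant Morse functions are dense among invariant functions \cite{Wa}. After a small invariant change away from $\partial D$ we may thus assume that $h$ is a Morse function with $\Delta h<0$. None of its critical points is a local minimum.

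Extend $-\nabla h$ to an equivariant field $E$ on the torus which strictly decreases $\dist(\cdot,\widehat M)$ in the tube away from $\widehat M$, and which equals $-\nabla\dist(\cdot,\widehat M)^2$ near $\widehat M$. The chain recurrent set of $E$ consists of $\widehat M$ and the critical points of $h$. Let $\chi$ be a smooth invariant function which is $0$ near $\widehat M$ and $1$ near these critical points. We add angles $\psi_s$, $s\in\Sigma$, and define $Z_0$ by
\[
\dot\xi=E(\xi),\qquad\dot\psi_s=2\chi(\xi)-\sin2\psi_s .
\]

This field is admissible. Over each critical point of $h$ lies a component $\T^\Sigma$. It is not attracting, and its flow is conjugate to a nontrivial translation. The other components are resting copies of $M$, with all $\psi_s\in\frac\pi2\Z$. They are attracting exactly when all $\psi_s\in\pi\Z$, and these form one group orbit.

Let $Z_1$ be an equivariant extension of $Y$ from $\widehat M$ which involves only the variables $\xi$. Its reduced field on each resting component is $Y$. By Lemma~\ref{lem:red}, for small $\varepsilon$ the field $Z=Z_0+\varepsilon Z_1$ reproduces $Y$, and it has no zeros if $Y$ has none.

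\emph{Step 2: pairwise couplings.} Write $\theta=(\theta_{s,i})$ for all the coordinates $(\xi,\psi)$ of Step 1. Equivariance says that the components of $Z$ are $\pi$-periodic in each variable and satisfy $Z_{s,i}(\theta)=Z_{1,i}(s^{-1}\theta)$. Let $g_1,\dots,g_p$ be the functions $2+\cos2\theta_a$ and $2+\sin2\theta_a$. Their reciprocals embed the quotient of the torus by the half turns into $\R^p$. Hence polynomials in the $1/g_l$ are $C^\ell$-dense in the $\pi$-periodic functions, for every $\ell$. The properties of $Z$ are open, so we may assume that
\[
Z_{s,i}(\theta)=\sum_{|\nu|\le\nu_0}c_{i\nu}\,g^{-\nu}(s^{-1}\theta),
\]
with multi-indices $\nu$ and some $\nu_0\ge1$.

We introduce new angles $\varphi_{s,\nu}$ for $|\nu|\le\nu_0$, and write $S_{s,\nu}=\sin2\varphi_{s,\nu}$. Let $C>\max|Z_{s,i}|$ and $0<\vartheta\le\frac12$. We define a new fast field $Z_0$ by
\[
\dot\theta=0,\qquad\dot\varphi_{s,0}=\vartheta-S_{s,0},\qquad
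\dot\varphi_{s,\nu}=S_{s,\nu-e_l}-g_l(s^{-1}\theta)\,S_{s,\nu}\quad(\nu\ne0),
\]
where $l$ is the first index with $\nu_l>0$. We define a new slow field $Z_1$ by
\[
\dot\theta_{s,i}=\sum_{|\nu|\le\nu_0}\Bigl(\frac{c_{i\nu}}{\vartheta}\,S_{s,\nu}+C\,(1-\cos2\varphi_{s,\nu})\Bigr),\qquad\dot\varphi=0 .
\]
Every combination $Z_0+\varepsilon Z_1$ has the form \eqref{eq:net}.

The zeros of $Z_0$ are given by $S_{s,\nu}=\vartheta g^{-\nu}(s^{-1}\theta)\in(0,\frac12]$. They form finitely many disjoint graphs over the $\theta$-torus. These make up the chain recurrent set, as we see by induction on $|\nu|$. Indeed, where the earlier angles are at rest, the equation for $\varphi_{s,\nu}$ has two attracting and two repelling graphs of rest points, and all other orbits run from the repelling to the attracting ones.

The Jacobian with respect to $\varphi$ is triangular. Its diagonal entries are negative multiples of the numbers $\cos2\varphi_{s,\nu}\ne0$. So $Z_0$ is admissible. A graph is attracting exactly when all these cosines are positive, and the half turns permute such graphs transitively. The graph with all $\varphi_{s,\nu}\in(0,\pi/4)$ is invariant under the group of Step 1.

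In the coordinates $\theta$, the reduced field on any graph has the components
\[
Z_{s,i}(\theta)+C\sum_\nu(1-\cos2\varphi_{s,\nu}).
\]
On an attracting graph this is $Z+O(\vartheta^2)$ in every $C^\ell$ norm. So for small $\vartheta$ it reproduces $Y$, and it has no zeros if $Y$ has none. On any other graph some $\cos2\varphi_{s,\nu}$ is negative. For this $s$ the components above are positive, by the choice of $C$. Lemma~\ref{lem:red} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $n$ and the $f_{ab}$ from Lemma~\ref{lem:net}, and let $G=G(\Sigma,n)$. We identify $\Sigma\times\{1,\dots,n\}$ with $J_*$. For $x=(x_a)\in V$ we write $R_a=|x_a|^2$. We shall construct a cubic equivariant $Q$ such that
\[
x+Q(x)=Z_0(x)+\varepsilon Z_1(x)
\]
reproduces $Y$ on the ball $|x|\le2$. First we record the property of $\Z_{143}$ that is needed.

\begin{lem}\label{lem:143}
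Let $f:\Z_{143}\to[0,\infty)$ have support $S$. Suppose that $f(p+e)=f(p-e)$ for all $p\in S$ and all $e\notin B$. Then $f$ is constant, or no difference of two points of $S$ lies in $B$, or $S=\{p,p+u\}$ with $u\in B$.
\end{lem}
\begin{proof}
Let $p,p+e\in S$ with $e\notin B$. Reflecting in $p+e,p+2e,\dots$ in turn, we see that $f$ is positive and has period $2e$ on the coset $p+\Z e$. Since $e$ has odd order, $f$ is constant on this coset.

Assume that the first two alternatives fail. Then every difference in $S$ which is a unit lies in $B$, and there is such a difference. Suppose that some nonzero difference is not a unit. Then $S$ contains a coset of the subgroup of order $11$ or $13$. It also contains a point outside this coset, because some difference is a unit. At least $10$ of the differences between this point and the coset are units, whereas $|B|=8$. This is impossible, so all nonzero differences lie in $B$. Modulo $11$ we see that a sum of two elements of $B$ is never in $B$. Hence $S$ has only two points.
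\end{proof}

\medskip\noindent\emph{Step 1: the amplitudes.} For $1<c<2$ put $c_{aa}=c$. Put $c_{ab}=1$ for adjacent points, and $c_{ab}=2$ for all other pairs. Let $Z_0$ be the field
\[
\dot x_a=\Bigl(1-\sum_bc_{ab}R_b\Bigr)x_a .
\]
It is the gradient of the $G$-invariant function $\frac12\sum R_a-\frac14\sum c_{ab}R_aR_b$, and it points inward on $|x|=2$.

Consider a zero of $Z_0$ with support $J=\{a\mid R_a>0\}$. Its amplitudes satisfy $C_JR=(1,\dots,1)^T$, where $C_J=(c_{ab})_{a,b\in J}$. The determinant of $C_J$ is a monic polynomial in $c$. For the solution of this linear system, the numbers
\[
\mu_b=1-\sum_{a\in J}c_{ba}R_a\qquad(b\notin J)
\]
are rational functions of $c$ which tend to $1$ as $c\to\infty$. So we can fix a \emph{rational} $c\in(1,2)$ for which no $\det C_J$ and no $\mu_b$ vanishes.

Now only finitely many amplitude vectors $R$ occur, and they are rational. The zeros with amplitudes $R$ form a product $N_R$ of $7$-spheres, one for each $a\in J$. The normal eigenvalues are the $\mu_b$ and the eigenvalues of $-2\operatorname{diag}(R)C_J$. They are real and nonzero. Hence $Z_0$ is admissible, all its components are resting, and reduced fields are obtained by orthogonal projection.

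The component $N_R$ is attracting if and only if $C_J$ is positive definite and all $\mu_b$ are negative. The origin is repelling. If $J$ contains two distinct nonadjacent points, then $C_J$ has the principal minor $c^2-4<0$. If $J$ is a clique of size $k\ge1$, then $C_J$ is positive definite and
\begin{equation}\label{eq:unif}
R_a=\frac1{c+k-1}\qquad(a\in J).
\end{equation}
In that case $\mu_b>0$ if $b$ is adjacent to all points of $J$, and $\mu_b<0$ otherwise. By Theorem~\ref{thm:big}(3), $N_R$ is attracting exactly when $J$ is a cell. These components form one $G$-orbit.

\medskip\noindent\emph{Step 2: the slow field.} It consists of four kinds of terms.

(i) Fix a map $P$ on $V_o=W(2)$ as in Theorem~\ref{thm:dim}(1), and transport it by $H$ to all blocks.

(ii) Let $I_{o,1}$ be the operator on $V_o$ which multiplies $z_0$ by $i$ and annihilates $z_1,z_2,z_3$. Let $\beta(h)\in B$ be the linear part of the affine map of $\Z_{143}$ given by $h\in H$. Then $H$ acts transitively on $X\times B$. The stabiliser of $(o,1)$ is $\langle\alpha\rangle$, which commutes with $I_{o,1}$. So the formula
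\[
I_{ho,\beta(h)}=hI_{o,1}h^{-1}
\]
defines operators $I_{a,u}$ on $V_a$ for $u\in B$. Using $\tau$ we see that $I_{a,-u}=-I_{a,u}$. Using $t$ we see that the four operators $E_{a,u}=-I_{a,u}^2$, $u\in B/\{\pm1\}$, project onto four orthogonal planes which span $V_a$. On its plane, $I_{a,u}$ is a rotation by $\pi/2$. By \eqref{eq:P}, the map $P$ takes each of these planes into its orthogonal complement.

Let $\widehat R(p)=\sum_{\pi(a)=p}R_a$ for $p\in\Z_{143}$. Choose real numbers $\omega_2,\dots,\omega_{71}$ which are linearly independent over the rationals. With $p=\pi(a)$ we define
\begin{gather*}
\rho_{a,u}=\widehat R(p+u)+\widehat R(p-u),\qquad
\Omega_{a,u}=\sum_{k=2}^{71}\omega_k\bigl(\widehat R(p+ku)-\widehat R(p-ku)\bigr),\\
L_a=\sum_{u\in B/\{\pm1\}}\bigl(\rho_{a,u}E_{a,u}+\Omega_{a,u}I_{a,u}\bigr).
\end{gather*}
Each summand of $L_a$ is even in $u$, and $L_a$ is linear in $R$.

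(iii) Choose $H$-invariant numbers $d_{ab}$ as follows. For nonadjacent pairs let $d_{ab}=\sqrt2$. For $a\in J_*$ there are $k\ge2$ points $b\in J_*$ with $\pi(b)\ne\pi(a)$. We give the corresponding $d_{ab}$ the values $1,\dots,1,1-k$, in a $\Sigma$-invariant way. Their sum is zero, but no nonempty proper subsum is zero. The remaining pairs in $J_*$ get the value $1$, and we extend by $H$. Put
\[
D_a=\sum_{b:\ \pi(b)-\pi(a)\in B}d_{ab}R_b\,I_{a,\pi(b)-\pi(a)} .
\]

(iv) On $J_*$ the map $\pi$ takes the values $0$ and $1$. For $a\in J_*$ let $I_a=I_{a,1}$ if $\pi(a)=0$, and $I_a=I_{a,-1}$ if $\pi(a)=1$. Choose unit vectors $e_a$ in the plane of $I_a$ with $e_{sa}=se_a$ for $s\in\Sigma$. We parametrise the unit circle of this plane by
\[
w_a=\cos\theta_a\,e_a+\sin\theta_a\,I_ae_a .
\]
The restrictions of quadratic forms to this circle are exactly the functions in $\mathcal T$. Every quadratic form on the plane can be written as $\langle Aw,I_aw\rangle$ with $A$ linear. So for distinct $a,b\in J_*$ there are linear maps $A_{ab}(x_b)$ of $V_a$, quadratic in $x_b$, with
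\[
\langle A_{ab}(w_b)w_a,I_aw_a\rangle=f_{ab}(\theta_a,\theta_b).
\]
We choose them $\Sigma$-equivariantly and extend them by $H$ to all adjacent pairs. For all other pairs we put $A_{ab}=0$.

With positive constants $\Lambda,\eta,\eta'$ we now define $Z_1$ by
\[
\dot x_a=\Lambda L_ax_a+P(x_a)+\eta D_ax_a+\eta\eta'\sum_bA_{ab}(x_b)x_a .
\]
This field is cubic and $H$-equivariant. Its $a$-component is odd in $x_a$ and even in every other block, so it is $G$-equivariant. In terms of the unit vectors $w_a=x_a/|x_a|$, $a\in J$, its reduced field on $N_R$ is
\begin{equation}\label{eq:red}
\dot w_a=\pr\Bigl(\Lambda L_aw_a+R_aP(w_a)+\eta D_aw_a+\eta\eta'\sum_{b\in J}R_bA_{ab}(w_b)w_a\Bigr).
\end{equation}

\medskip\noindent\emph{Step 3: the reduced fields.} We choose $\eta'$ small, then $\eta$ small, and then $\Lambda$ large. Each of the finitely many $R$ imposes conditions of this kind only. We claim:
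\begin{quote}
For $J=J_*$ the field \eqref{eq:red} reproduces $Y$. If $J$ is nonempty and not a cell, then \eqref{eq:red} has no zeros. If $Y$ has no zeros, then \eqref{eq:red} has no zeros for cells either.
\end{quote}
The first statement refers to the group $K_1$ generated by $\Sigma$ and the sign changes.

\smallskip\noindent(a) Suppose that for some $a\in J$ all $\Omega_{a,u}$ are nonzero. Then $L_a$ has no real eigenvalue, so $\pr L_aw_a$ never vanishes. For large $\Lambda$ the field \eqref{eq:red} has no zeros.

Otherwise each $a\in J$ has some $u\in B$ with $\Omega_{a,u}=0$. The values of $\widehat R$ are rational, so every bracket in the definition of $\Omega_{a,u}$ vanishes. The residues $\pm ku$, $2\le k\le71$, are all the residues except $0$ and $\pm u$. So Lemma~\ref{lem:143} applies to $\widehat R$, and two cases remain.

\smallskip\noindent(b) Suppose that $\widehat R$ is constant, or that no difference of points of its support lies in $B$. For $a\in J$ all $\Omega_{a,u}$ then vanish, and $\rho_{a,u}$ does not depend on $u$. Thus $L_a$ is scalar and $\Lambda$ drops out of \eqref{eq:red}. Since $\pr P(w_a)$ never vanishes, there are no zeros for small $\eta$.

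\smallskip\noindent(c) Suppose that the support of $\widehat R$ consists of two points whose difference lies in $B$. This includes the cells. We call $a,b\in J$ \emph{opposite} if $\pi(a)\ne\pi(b)$, and then put $u_a=\pi(b)-\pi(a)$. Write $I_a=I_{a,u_a}$ and $E_a=E_{a,u_a}$; on $J_*$ this agrees with (iv). The definitions give
\[
L_a=\rho_aE_a+\sum_{u\in B/\{\pm1\},\ u\ne\pm u_a}\Omega_{a,u}I_{a,u},
\]
where $\rho_a>0$ and all three coefficients $\Omega_{a,u}$ are nonzero.

Consider the field $\dot w_a=\pr L_aw_a$ on the unit sphere of $V_a$. The unit circle of the plane $E_aV_a$ consists of rest points and attracts at the rate $\rho_a$. The orthogonal $5$-sphere repels at the same rate and carries an isometric flow without rest points. Along all other orbits $|E_aw_a|$ increases strictly. So the product of these fields is admissible on $N_R$. The product $\T^J$ of the circles is its only resting component and its only attracting component.

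After division by $\Lambda$, we can apply Lemma~\ref{lem:red} to \eqref{eq:red}, with small parameter $1/\Lambda$. The stable bundle of $\T^J$ is its orthogonal normal bundle, so $P$ does not contribute to the reduced field on $\T^J$. With angles oriented by the $I_a$, this reduced field is
\begin{equation}\label{eq:torus}
\dot\theta_a=\eta\Bigl(\Delta_a+\eta'\sum_{b\in J}R_b\langle A_{ab}(w_b)w_a,I_aw_a\rangle\Bigr),\qquad
\Delta_a=\sum_{b\text{ opposite to }a}d_{ab}R_b .
\end{equation}

We show that all $\Delta_a$ vanish only if $J$ is a cell. Assume that they vanish. The $R_b$ are positive and rational and $\sqrt2$ is irrational, so any two opposite points are adjacent. No $d_{ab}$ is zero, so each point has at least two opposite points. By Theorem~\ref{thm:big}(3), two points from one side and two from the other always lie in a cell. Two adjacent points determine their cell, so all of $J$ lies in one cell. By \eqref{eq:unif} the $R_b$, $b\in J$, are equal. No nonempty proper subsum in (iii) vanishes. Hence $J$ contains every point of the cell on the other side of any $a\in J$, and so $J$ is the whole cell.

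If $J$ is not a cell, some $\Delta_a$ is therefore nonzero, and \eqref{eq:torus} has no zeros for small $\eta'$. If $J=J_*$, all $\Delta_a$ vanish and \eqref{eq:torus} is a positive multiple of the network \eqref{eq:net}. Here $K_1$ acts on $\T^{J_*}$ through $\Sigma$ and the half turns. The other cells are images of $J_*$ under $G$. The claim now follows from Lemmas~\ref{lem:net} and~\ref{lem:red}.

\medskip\noindent\emph{Step 4: the bifurcation problems.} By Steps 1 and 3 and Lemma~\ref{lem:red}(2), the field $x+Q(x)=Z_0+\varepsilon Z_1$ reproduces $Y$ on $|x|\le2$ with respect to $G$, for all small $\varepsilon$. Since all $c_{ab}\ge1$, we also have $\langle Q(x),x\rangle<-\frac12|x|^4$ for $x\ne0$.

Suppose that $Y$ has no zeros. On a small fixed ball, $0$ is the only zero of $x+Q(x)$ for all $\varepsilon\le1$. By Lemma~\ref{lem:red}(1) it is then the only zero in $|x|\le2$ for small $\varepsilon$. A unit eigenvector of $Q$ would have an eigenvalue below $-\frac12$, so a multiple of it would be a nontrivial zero in this ball. Hence $Q$ has no eigenvector.

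Fix such an $\varepsilon$. All these properties of $Q$ are open, and we take the set of problems with $F_3$ near $Q$. For such an $F$, equation \eqref{eq:taylor} gives a ball $U$ and $\lambda_0>0$ with
\[
\langle F(x,\lambda),x\rangle\le\sigma(\lambda)|x|^2-\tfrac13|x|^4\qquad(x\in U,\ |\lambda|<\lambda_0).
\]
This proves part 1. It also shows that for small $\lambda>0$ every solution starting in $U$ enters the ball $|x|\le2\sqrt{\sigma(\lambda)}$ and stays there.

On this ball we substitute $x=\sqrt\sigma\,y$ and divide the vector field by $\sigma=\sigma(\lambda)$. We obtain the $G$-equivariant field $\sigma^{-3/2}F(\sqrt\sigma\,y,\lambda)$ on $|y|\le2$. By Taylor's theorem it tends to $y+F_3(y)$ in every $C^\ell$ norm as $\lambda\downarrow0$. After decreasing $\lambda_0$, Definition~\ref{dfn:rep} gives parts 2 and 3. Part 4 follows from Lemma~\ref{lem:noeq}, after decreasing $U$ and $\lambda_0$ once more. \qed

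\section{Remarks}\label{sec:rem}

The sets of problems in Theorems~\ref{thm:dim} and~\ref{thm:main} are open. We do not claim that they are dense; openness is what rules out a generic existence theorem. The representation in Theorem~\ref{thm:main} depends on $Y$ and on the required accuracy, and we have made no attempt to keep its dimension small. All our examples have dimension divisible by $4$, so they say nothing about the dimensions $2\bmod4$ discussed in \cite{LM}.

Theorem~\ref{thm:main} controls all steady states and almost all solutions. It does not describe the remaining unstable invariant sets, which may contain periodic orbits. We do not know whether there is an open set of problems in which neither steady states nor periodic orbits of any stability type bifurcate.

\begin{thebibliography}{99}
\bibitem{An} D.~V. Anosov, Geodesic flows on closed Riemannian manifolds of negative curvature, \emph{Proc. Steklov Inst. Math.} 90 (1967).
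\bibitem{Bo} I.~M. Bomze, Evolution towards the maximum clique, \emph{J. Global Optim.} 10 (1997), 143--164.
\bibitem{ChL} P.~Chossat and R.~Lauterbach, \emph{Methods in Equivariant Bifurcations and Dynamical Systems}, World Scientific, 2000.
\bibitem{Co} C.~Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series 38, Amer. Math. Soc., 1978.
\bibitem{DN} V.~N. Desnyansky and E.~A. Novikov, The evolution of turbulence spectra to the similarity regime, \emph{Izv. Akad. Nauk SSSR Fiz. Atmos. Okeana} 10 (1974), 127--136.
\bibitem{DGS} B.~Dionne, M.~Golubitsky and I.~Stewart, Coupled cells with internal symmetry I: wreath products, \emph{Nonlinearity} 9 (1996), 559--574.
\bibitem{Fe71} N.~Fenichel, Persistence and smoothness of invariant manifolds for flows, \emph{Indiana Univ. Math. J.} 21 (1971), 193--226.
\bibitem{Fe77} N.~Fenichel, Asymptotic stability with rate conditions II, \emph{Indiana Univ. Math. J.} 26 (1977), 81--93.
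\bibitem{Fe79} N.~Fenichel, Geometric singular perturbation theory for ordinary differential equations, \emph{J. Differential Equations} 31 (1979), 53--98.
\bibitem{Fd96} M.~Field, \emph{Symmetry Breaking for Compact Lie Groups}, Mem. Amer. Math. Soc. 120, 1996.
\bibitem{Fd07} M.~Field, \emph{Dynamics and Symmetry}, Imperial College Press, 2007.
\bibitem{Gh} Z.~Ghanem, The Ize conjecture redux: a parity criterion for global equivariant bifurcation guarantees, arXiv:2606.05425.
\bibitem{GSS} M.~Golubitsky, I.~Stewart and D.~G. Schaeffer, \emph{Singularities and Groups in Bifurcation Theory II}, Springer, 1988.
\bibitem{Gr} K.~W. Gruenberg, Residual properties of infinite soluble groups, \emph{Proc. London Math. Soc.} (3) 7 (1957), 29--62.
\bibitem{GH} J.~Guckenheimer and P.~Holmes, Structurally stable heteroclinic cycles, \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988), 189--192.
\bibitem{GW} J.~Guckenheimer and P.~Worfolk, Instant chaos, \emph{Nonlinearity} 5 (1992), 1211--1222.
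\bibitem{HPS} M.~W. Hirsch, C.~C. Pugh and M.~Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{LL} T.~Y. Lam and K.~H. Leung, On vanishing sums of roots of unity, \emph{J. Algebra} 224 (2000), 91--109.
\bibitem{L15} R.~Lauterbach, Equivariant bifurcation and absolute irreducibility in $\R^8$: a contribution to the Ize conjecture, arXiv:1210.2420.
\bibitem{LM} R.~Lauterbach and P.~Matthews, Do absolutely irreducible group actions have odd dimensional fixed point spaces?, arXiv:1011.3986.
\bibitem{LS} R.~Lauterbach and S.~Schwenker, Equivariant bifurcations in 4-dimensional fixed point spaces, arXiv:1511.00545.
\bibitem{MS} T.~S. Motzkin and E.~G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.
\bibitem{Po} P.~Pol\'a\v cik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, \emph{J. Differential Equations} 119 (1995), 24--53.
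\bibitem{Ruan} H.~Ruan, Fixed points in absolutely irreducible real representations, \emph{Illinois J. Math.} 55 (2011), 1551--1567.
\bibitem{Sm} S.~Smale, On the differential equations of species in competition, \emph{J. Math. Biol.} 3 (1976), 5--7.
\bibitem{Va} S.~A. Vakulenko, Dissipative systems generating any structurally stable chaos, \emph{Adv. Differential Equations} 5 (2000), 1139--1178.
\bibitem{Wa} A.~G. Wasserman, Equivariant differential topology, \emph{Topology} 8 (1969), 127--150.
\end{thebibliography}

\end{document}
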